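# Layered superposition is GDoF-optimal in the SLS regime for any number of users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davoodi and Jafar identified a regime of channel strengths in which simple layered superposition (SLS) achieves the generalized degrees of freedom (GDoF) region of the three-user MISO broadcast channel under finite precision CSIT. The case of more users has remained open. We determine the GDoF region throughout this regime for every number of users $K$, and prove that SLS achieves it with at most $2K-1$ codewords and no time sharing. The sum-GDoF equals the Held–Karp relaxation of an asymmetric travelling salesman problem, and the whole region is described by a linear program of size $O(K^3)$. The same theorem gives the exact region when each user has its own arbitrary CSIT quality. It also gives the finite precision region of cooperative cellular networks in the multi-cell SLS regime, for any number of cells.

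## 1. Introduction

The capacity of the multi-antenna broadcast channel is unknown when the channel state information at the transmitter (CSIT) is imperfect. The GDoF region is its high-SNR approximation when links have different strengths. The best previous results concern equal strengths, symmetric networks, or very small networks.

* **Equal strengths.** Davoodi and Jafar [2] introduced aligned image sets and proved that the degrees of freedom collapse under finite precision CSIT. Piovano and Clerckx [3] found the region for arbitrary per-user CSIT qualities. Piovano, Joudeh and Clerckx [4] treated a setting with more users than antennas.
* **Two users, or full symmetry.** Davoodi, Yuan and Jafar [5] solved the two-user case for arbitrary strengths and CSIT qualities. They also found the sum-GDoF of the symmetric $K$-user channel with weak cross links.
* **Three users.** Davoodi and Jafar [1] proved that SLS is optimal for $K=3$ under finite precision CSIT, in what is now called the SLS regime. For $K>3$ they gave an infinite family of outer bounds and conjectured that it would identify a regime where SLS is optimal.
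* **Larger networks.** Chan, Wang and Jafar [6] showed that in the SLS regime the largest gain of cooperation over treating interference as noise is $\Theta(\log K)$. They described the optimality of SLS for $K>3$ as plausible, and left it open. Joudeh and Caire [7] extended the regime to cellular networks and found the region for two cells, leaving larger networks open.

We settle the $K$-user problem in the entire SLS regime, with arbitrary per-user CSIT qualities, and the finite precision cellular problem for any number of cells.

The proof has two main ideas. First, the converse is organized along *trees* of users, whereas earlier converses start from chains. Second, a geometric lemma converts any point satisfying the tree inequalities into a nested family of user groups, which specifies an optimal code. The proofs are self-contained apart from textbook facts.

## 2. Model and main theorem

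Put $\rho=\sqrt P$ and $[K]=\{1,\dots,K\}$. Logarithms are natural. A transmitter with $M$ antennas sends independent uniform messages $W_1,\dots,W_K$. User $k$ receives
$$
Y_k(t)=\sum_{m=1}^M\rho^{\alpha_{km}}G_{km}(t)X_m(t)+Z_k(t),\qquad
G_{km}(t)=\hat G_{km}(t)+\rho^{-\beta_k}\tilde G_{km}(t).
$$
Here $\alpha_{km},\beta_k\ge0$, the noises are i.i.d. $N(0,1)$, and each antenna has average power at most 1. The messages, the errors $\tilde G$ and the noises are independent of one another.

The estimates $\hat G$ are fixed and known to everyone. Only the receivers know $\tilde G$. There are constants $\Delta,f\ge1$, independent of $P$, such that

* $|\hat G_{km}(t)|\le\Delta$ and $|\tilde G_{km}(t)|\le\Delta$;
* each $\tilde G_{km}(t)$, conditioned on any finite set of the others, has a density bounded by $f$.

The case $\beta=0$ is the finite precision model of [1]. The GDoF region $\mathcal D$ is the closure of the set of limits $\lim_{P\to\infty}R(P)/\log\rho$ of achievable rate tuples.

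### The polytope

As in [1], let
$$
\delta_i=\max_m\alpha_{im},\qquad \delta_{ij}=\max_m(\alpha_{im}-\alpha_{jm})^+ .
$$
Consider the complete directed graph, without loops, on $V=\{0\}\cup[K]$. Give its arcs the lengths
$$
D_{ij}=\delta_{ij}+\beta_j,\qquad D_{i0}=\delta_i,\qquad D_{0j}=0\qquad(i,j\in[K]).
$$
A *circulation* is a vector $x\ge0$ on the arcs with inflow equal to outflow at every vertex. Define
$$
\lambda_k(x)=\min_{S:\,k\in S\subseteq[K]}\ \sum_{i\in V\setminus S,\ j\in S}x_{ij}.
$$
This is the maximum flow from $0$ to $k$ under capacities $x$. Write $x\cdot D=\sum x_{ij}D_{ij}$, and set
$$
\mathcal P(D)=\Big\{d\in\mathbb R_+^K:\ \sum_k\lambda_k(x)\,d_k\le x\cdot D\ \text{ for every circulation }x\Big\}.
$$

### The regime

Partition the users into *cells*, each with its own antenna. Let $s(k)$ be the antenna of the cell of user $k$. Each cell is linearly ordered by $\prec$, from weakest to strongest, and its last user is its *head*. Users in different cells are incomparable. Consider the following conditions.

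* **(R1)** $\alpha_{k,s(k)}=\delta_k$ for all $k$.
* **(R2)** $\alpha_{k,s(k)}-\alpha_{j,s(k)}=\delta_{kj}$ for all users $k,j$, except possibly when $k\prec j$.
* **(R3)** $\beta_k=0$ unless $k$ is a head.
* **(R4)** Either $\beta=0$, or the matrix $\hat H(t)=\big(\rho^{\alpha_{b,s(b')}}\hat G_{b,s(b')}(t)\big)_{b,b'}$, indexed by heads, satisfies $|\det\hat H(t)|\ge\Delta^{-1}\prod_b\rho^{\delta_b}$ for all $t$ and all large $\rho$.

The main case has one user per cell and $s(k)=k$. Then (R3) is vacuous, and (R1)–(R2) say exactly that
$$
\max(\alpha_{im},\alpha_{ki})\le\alpha_{ii},\qquad \alpha_{ki}+\alpha_{im}\le\alpha_{ii}+\alpha_{km}\qquad(i,k\in[K],\ m\in[M]). \tag{1}
$$
This is the SLS regime of [1]. With larger cells, (R1)–(R2) impose the same inequalities between users in different cells, and order each cell by both SNR and signal-to-interference ratios. These are the multi-cell SLS conditions of [7].

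Condition (R4) excludes degenerate estimates. Given (R1), it holds for almost every time-invariant $\hat G$ with a suitable $\Delta$, because $\det\hat H/\prod_b\rho^{\delta_b}$ converges to a nonzero polynomial in $\hat G$.

**Theorem 1.**

1. *For all $K,M,\alpha,\beta$, we have $\mathcal D\subseteq\mathcal P(D)$.*
2. *Under (R1)–(R4), we have $\mathcal D=\mathcal P(D)$. Every point is achieved by a linear superposition of at most $2K-1$ Gaussian codewords with successive decoding and no time sharing. If $\beta=0$, the precoding consists only of power control.*

*In particular, under finite precision CSIT and condition (1), SLS achieves the entire GDoF region for every $K$.*

## 3. Four descriptions of the polytope

In this section $D\ge0$ is arbitrary. We use the following terms.

* A *potential* is a vector $\pi\in\mathbb R^V$ with $\pi_0=0$. Put $D^\pi_{ij}=D_{ij}-\pi_i+\pi_j$. Every circulation satisfies $x\cdot D^\pi=x\cdot D$.
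* An *arborescence* is a tree containing $0$, with all arcs directed away from $0$. It need not span $V$. We write $d(T)$ for the sum of $d_k$ over the users in $T$, and $c(T)$ for the sum of $c_{ij}$ over its arcs.
* A family of nonempty subsets of $[K]$ is *laminar* if any two members are disjoint or nested. Such a family has at most $2K-1$ members.

**Theorem 2.** *For $d\in\mathbb R_+^K$ the following are equivalent.*

**(a)** *$d\in\mathcal P(D)$.*

**(b)** *There is a potential $\pi$ with $D^\pi\ge0$ and $d(T)\le D^\pi(T)$ for every arborescence $T$.*

**(c)** *There are a potential $\pi$, a laminar family $\mathcal L$, and numbers $r_{S,k}\ge0$ for $k\in S\in\mathcal L$, such that $d_k=\sum_Sr_{S,k}$ and the numbers $y_S=\sum_kr_{S,k}$ satisfy*
$$
\sum_{S\in\mathcal L:\ j\in S,\ i\notin S}y_S\le D^\pi_{ij}\qquad\text{for every arc }(i,j). \tag{2}
$$

**(d)** *There are a potential $\pi$ and reals $p^k_i$ for $k\in[K]$, $i\in V$, such that $p^k_0=0$, $p^k_k=d_k$, and*
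$$
\sum_k(p^k_j-p^k_i)^+\le D^\pi_{ij}\qquad\text{for every arc }(i,j).
$$

*Moreover, for every $w\in\mathbb R^K_+$,*
$$
\max_{d\in\mathcal P(D)}w\cdot d=\min\{x\cdot D:\ x\text{ a circulation with }\lambda_k(x)\ge w_k\text{ for all }k\}. \tag{3}
$$

The converse will produce (b), and the code will be built from (c). The next lemma connects them.

A *metric tree* is a finite tree whose edges are real segments. We write $[q,q']$ for the path between two of its points and $|qq'|$ for the length of that path.

**Lemma 3.** *Let $c\ge0$ be arc lengths and let $d\ge0$. Suppose $d(T)\le c(T)$ for every arborescence $T$. Then there are a metric tree $\Gamma$, points $q_i\in\Gamma$, and reals $\varphi_i$, for $i\in V$, with these properties.*

**(E1)** *Up to finitely many points, $\Gamma$ is partitioned into sets $\Gamma_k\subseteq[q_0,q_k]$, $k\in[K]$, where $\Gamma_k$ is a finite union of segments of total length $d_k$.*

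**(E2)** *$|q_iq_j|\le2c_{ij}-\varphi_i+\varphi_j$ for every arc $(i,j)$.*

The three reductions below are those used for prize-collecting walks by Dezfuli, Friggstad, Post and Swamy [9], extending Edmonds' algorithm [8]. Here we construct a metric tree while undoing them.

*Proof.* We use induction on $K$. For $K=0$, take $\Gamma$ to be a point.

**Step 1: subtraction.** For a user $u$, let $\mu=\min(d_u,\min_ic_{iu})$. Subtract $\mu$ from $d_u$ and from every $c_{iu}$. The hypothesis is preserved, since an arborescence containing $u$ has exactly one arc entering $u$.

Suppose the new instance has a solution. Attach a new segment of length $\mu$ at $q_u$, add it to $\Gamma_u$, move $q_u$ to its far end, and decrease $\varphi_u$ by $\mu$. Restore $c$ and $d$. For every arc entering or leaving $u$, both sides of (E2) increase by $\mu$. So we have a solution of the original instance.

After applying this step to every user, we may assume that each user $u$ has either $d_u=0$ or an entering arc of length zero.

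**Step 2: some $d_u=0$.** Delete $u$ and put $c'_{ij}=\min(c_{ij},c_{iu}+c_{uj})$. An arborescence $T'$ of the new instance expands to a subgraph of the old one, of length at most $c'(T')$, in which every vertex of $T'$ is reachable from $0$. This subgraph contains an arborescence covering those vertices. As $c\ge0$, we get $d(T')\le c'(T')$. By induction the smaller instance has a solution.

It remains to choose $q_u$ and $\varphi_u$. For $i,j\in V\setminus\{u\}$ put
$$
a_i=2c_{iu}-\varphi_i,\qquad b_j=2c_{uj}+\varphi_j .
$$
Then $|q_iq_j|\le a_i+b_j$. For $i\ne j$ this follows from (E2), and for $i=j$ from $c\ge0$.

Let $q_u$ minimize $\max_i(|q_iq|-a_i)$ over $q\in\Gamma$, and let $\varphi_u$ be the minimum value. Then $|q_iq_u|\le a_i+\varphi_u$ for every $i$. This is (E2) for the arcs entering $u$.

Now fix $j$. Some index $i$ attaining the maximum at $q_u$ has $q_u\in[q_i,q_j]$. Otherwise all maximizing points $q_i$ would lie in the same component of $\Gamma\setminus\{q_u\}$ as $q_j$, and moving $q_u$ slightly into that component would decrease the maximum. For this $i$,
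$$
|q_uq_j|=|q_iq_j|-|q_iq_u|\le(a_i+b_j)-(a_i+\varphi_u)=b_j-\varphi_u .
$$
This is (E2) for the arc $(u,j)$. Take $\Gamma_u=\varnothing$.

**Step 3: all $d_u>0$.** Every user has an entering arc of length zero. Such an arc cannot start at $0$, by the hypothesis for one-arc arborescences. Hence there is a directed cycle $C$ of users with length zero.

Contract $C$ to one user $z$, with
$$
d_z=\sum_{u\in C}d_u,\qquad c_{iz}=\min_{u\in C}c_{iu},\qquad c_{zj}=\min_{u\in C}c_{uj}.
$$
The hypothesis is preserved by the argument of Step 2, since an arborescence containing $z$ can be expanded using the arcs of $C$ at no cost.

Take a solution of the contracted instance. Put $q_u=q_z$ and $\varphi_u=\varphi_z$ for all $u\in C$, and divide $\Gamma_z$ into parts of lengths $d_u$. Then (E1) holds. For arcs inside $C$, (E2) reads $0\le2c_{ij}$. For all other arcs it follows from the contracted instance. ∎

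*Proof of Theorem 2.*

**(a) ⇒ (b).** Let $Q\subseteq\mathbb R^K_+$ be the set defined by (b). It is a projection of a polyhedron, contains $0$, and is closed under decreasing coordinates. It is bounded, because $d_k\le D_{0k}+\pi_k\le D_{0k}+D_{k0}$.

Fix $w\ge0$. Linear programming duality for $\max_Qw\cdot d$ gives multipliers $\mu_T\ge0$ for the arborescence constraints and $\nu_{ij}\ge0$ for the constraints $D^\pi_{ij}\ge0$. With $x_{ij}=\nu_{ij}+\sum_{T\ni(i,j)}\mu_T$, they satisfy
$$
\sum_{T\ni k}\mu_T\ge w_k,\qquad x\cdot D=\max_{d'\in Q}w\cdot d' .
$$
The dual constraints for the free variables $\pi_k$ say that $x$ is balanced at every user, and hence also at $0$. So $x$ is a circulation.

An arborescence containing $k$ enters every set $S\subseteq[K]$ containing $k$. Therefore $\lambda_k(x)\ge w_k$. Every $d\in\mathcal P(D)$ thus satisfies $w\cdot d\le x\cdot D=\max_{d'\in Q}w\cdot d'$. This holds for all $w\ge0$, so $d\in Q$. Once the equivalences are established, the same $x$ proves (3).

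**(b) ⇒ (c).** Apply Lemma 3 with $c=D^\pi$. For $z\in\Gamma$ let $S(z)=\{k\in[K]:z\in[q_0,q_k]\}$. The nonempty sets $S(z)$ form a laminar family. Let $r_{S,k}$ be the length of $\{z\in\Gamma_k:S(z)=S\}$. By (E1), this vanishes unless $k\in S$, and $\sum_Sr_{S,k}=d_k$.

The left side of (2) is the length of $[q_0,q_j]\setminus[q_0,q_i]$. By (E2), this length is
$$
\tfrac12\big(|q_iq_j|+|q_0q_j|-|q_0q_i|\big)\le D^\pi_{ij}-\psi_i+\psi_j,
\qquad\text{where }\psi_i=\tfrac12\big(\varphi_i-\varphi_0+|q_0q_i|\big).
$$
So (c) holds with the potential $\pi+\psi$.

**(c) ⇒ (d).** Put $r_{S,k}=0$ for $k\notin S$, and $p^k_i=\sum_{S\ni i}r_{S,k}$. Then $(p^k_j-p^k_i)^+\le\sum_{S\ni j,\,S\not\ni i}r_{S,k}$. Sum over $k$ and use (2).

**(d) ⇒ (a).** For $0<\tau<d_k$, the set $S^k_\tau=\{j:p^k_j>\tau\}$ contains $k$ and not $0$. So every circulation satisfies
$$
x\cdot D=x\cdot D^\pi\ge\sum_k\sum_{(i,j)}x_{ij}(p^k_j-p^k_i)^+
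\ge\sum_k\int_0^{d_k}\sum_{i\notin S^k_\tau,\ j\in S^k_\tau}x_{ij}\,d\tau\ge\sum_k\lambda_k(x)d_k .\qquad∎
$$

## 4. The converse

Fix a code of length $n$, and let $\rho\ge e$. Symbols without a time index denote whole blocks, and $h$ denotes differential entropy. Constants $C$ do not depend on $n$, $\rho$ or the code.

The next lemma is the aligned images inequality of [2, 5], in the form we need. We give a short proof directly for the Gaussian channel. It follows the idea of [2] of comparing pairs of codewords.

**Lemma 4.** *Let $U$ be any subset of the messages. For distinct users $i,j$,*
$$
h(Y_i\mid U,G)-h(Y_j\mid U,G)\le n\,(D_{ij}\log\rho+\log\log\rho+C).
$$

*Proof.* Let $X'$ be a conditionally independent copy of $X$ given $U$, and let $\mathbb E'$ denote expectation over $X'$ alone. Put $\xi_t=X(t)-X'(t)$ and $\|\xi\|_k=\max_m\rho^{\alpha_{km}}|\xi_m|$. We compare both entropies with
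$$
\Phi=-\mathbb E\log\mathbb E'\prod_{t=1}^n\frac1{1+\|\xi_t\|_i}.
$$

*Lower bound at user $j$.* Let $\gamma\le1$ be the standard normal density. The conditional density of $Y_j$ given $(U,G)$, evaluated at $Y_j$, is
$$
\mathbb E'\prod_t\gamma\Big(Z_j(t)+\sum_m\rho^{\alpha_{jm}}G_{jm}(t)\xi_{t,m}\Big).
$$
Fix $X,X',Z_j$, and condition on the channel before time $t$. Integrate first over the $\tilde G_{jm}(t)$ whose index $m$ attains $\|\xi_t\|_j$. This shows that the $t$-th factor has conditional mean at most $\min(1,f\rho^{\beta_j}/\|\xi_t\|_j)$.

Since $\|\xi\|_i\le\rho^{\delta_{ij}}\|\xi\|_j$, that mean is at most
$$
\min\Big(1,\frac L{\|\xi_t\|_i}\Big)\le\frac{2L}{1+\|\xi_t\|_i},\qquad\text{where }L=f\rho^{D_{ij}}\ge1 .
$$
Apply this bound for $t=n,\dots,1$. Jensen's inequality for the average over $(G,Z_j)$ then gives
$$
h(Y_j\mid U,G)\ge\Phi-n\log(2L). \tag{4}
$$

*Upper bound at user $i$.* Put $B=\rho^{\delta_i}$ and $N=2\log(1+B)+2$. For every real $\sigma$, splitting the integral at $|y-\sigma|=B$ gives
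$$
\int\frac{e^{-y^2/B^2}}{1+|y-\sigma|}\,dy\le N .
$$
Let $\sigma'_t=\sum_m\rho^{\alpha_{im}}G_{im}(t)X'_m(t)$. Then the function
$$
q(y\mid U,G)=\mathbb E'\prod_t\frac{e^{-y_t^2/B^2}}{N(1+|y_t-\sigma'_t|)}
$$
has integral at most 1. Hence $h(Y_i\mid U,G)\le-\mathbb E\log q(Y_i\mid U,G)$. Since $|G_{im}(t)|\le2\Delta$,
$$
1+|Y_i(t)-\sigma'_t|\le2M\Delta\,(1+|Z_i(t)|)(1+\|\xi_t\|_i).
$$
The power constraint gives $\sum_t\mathbb EY_i(t)^2\le CnB^2$. Therefore
$$
h(Y_i\mid U,G)\le\Phi+n(\log N+C). \tag{5}
$$
Subtract (4) from (5). ∎

*Proof of Theorem 1, part 1.* For $A\subseteq[K]$ let $W_A=(W_k)_{k\in A}$, and define
$$
F_k(A)=\frac{h(Y_k\mid W_A,G)-h(Z_k)}{n\log\rho}\ge0,\qquad F_0(A)=0 .
$$
With $\varepsilon=(\log\log\rho+C)/\log\rho$, every arc satisfies
$$
F_i(A)-F_j(A)\le D_{ij}+\varepsilon. \tag{6}
$$
For two users this is Lemma 4. For $i=0$ it follows from $F_j\ge0$. For $j=0$ it follows from the Gaussian maximum entropy bound.

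Put $\pi_i=F_i(\varnothing)$ and $c_{ij}=D_{ij}+\varepsilon-\pi_i+\pi_j$. Let $I_i(A)=\pi_i-F_i(A)$. Thus $I_0=0$, and for a user $i$,
$$
I_i(A)=\frac{I(W_A;Y_i\mid G)}{n\log\rho}.
$$
Inequality (6) becomes
$$
I_i(A)\ge I_j(A)-c_{ij}. \tag{7}
$$
Taking $A=\varnothing$ gives $c\ge0$. Since the messages are independent, disjoint sets $A,A'$ satisfy
$$
I_i(A\cup A')\ge I_i(A)+I_i(A'). \tag{8}
$$

Let $d_k=I_k(\{k\})$ and $d_0=0$. Take any arborescence $T$, and let $A_i$ be the set of users in the subtree rooted at $i$. By (8) and then (7), every vertex $i$ of $T$ satisfies
$$
I_i(A_i)\ \ge\ d_i+\sum_{j\text{ child of }i}I_i(A_j)\ \ge\ d_i+\sum_{j\text{ child of }i}\big(I_j(A_j)-c_{ij}\big).
$$
Sum over all vertices of $T$. Each term $I_j(A_j)$ with $j\ne0$ appears once on each side, and $I_0=0$. What remains is $d(T)\le c(T)$.

So $d$ satisfies (b) for the arc lengths $D_{ij}+\varepsilon$. By Theorem 2 it satisfies (a) for those lengths. Let $n\to\infty$ and apply Fano's inequality. Every achievable rate tuple and every circulation then satisfy
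$$
\sum_k\lambda_k(x)\frac{R_k}{\log\rho}\le x\cdot D+\varepsilon\sum_{(i,j)}x_{ij}.
$$
Finally let $\rho\to\infty$. ∎

## 5. Achievability

Assume (R1)–(R4). Let $d\in\mathcal P(D)$, and take $\pi,\mathcal L,r,y$ from Theorem 2(c). We send one codeword for each $S\in\mathcal L$. It carries $y_S$ GDoF, of which $r_{S,k}$ belong to user $k$.

### 5.1 Power levels

Define
$$
\theta_k=\pi_k-\sum_{S\ni k}y_S,\qquad
\ell_k(S)=\begin{cases}\pi_k-\sum_{S'\supsetneq S}y_{S'},&k\in S,\\ \theta_k,&k\notin S.\end{cases}
$$
All sums range over $\mathcal L$. With one user per cell, $\theta_k$ will be the interference floor of user $k$, and $\ell_k(S)$ will bound the level at which it hears codeword $S$.

Inequality (2) for the arcs $(0,k)$ and $(k,0)$ gives $\theta_k\ge0$ and $\pi_k\le\delta_k$. Hence
$$
0\le\theta_k\le\ell_k(S)\le\delta_k. \tag{9}
$$
If $k\in S$, and either $S'\subsetneq S$ or $k\notin S'$, the definitions give
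$$
\theta_k\le\ell_k(S)-y_S\quad\text{and}\quad\ell_k(S')\le\ell_k(S)-y_S. \tag{10}
$$
We also claim that, for $k\in S$ and every user $i$,
$$
\ell_k(S)\le\ell_i(S)+\delta_{ki}+\beta_i. \tag{11}
$$
This is trivial for $i=k$. For any other $i\in S$, we have $\ell_k(S)-\ell_i(S)=\pi_k-\pi_i\le D_{ki}$ by (2). For $i\notin S$, laminarity shows that every member of $\mathcal L$ containing both $i$ and $k$ strictly contains $S$. Using (2) for the arc $(k,i)$, we obtain
$$
\ell_k(S)\le\pi_k-\sum_{S'\ni i,k}y_{S'}=\pi_k-\pi_i+\theta_i+\sum_{S'\ni i,\ S'\not\ni k}y_{S'}\le\theta_i+D_{ki}.
$$
This proves (11).

### 5.2 Precoders

A deterministic precoder $v(t)\in\mathbb R^M$ produces at user $j$ the gain
$$
g_j(t)=\sum_m\rho^{\alpha_{jm}}G_{jm}(t)v_m(t)=\eta_0+\sum_{m=1}^M\eta_m\tilde G_{jm}(t),
$$
where
$$
\eta_0=\sum_m\rho^{\alpha_{jm}}\hat G_{jm}(t)v_m(t),\qquad\eta_m=\rho^{\alpha_{jm}-\beta_j}v_m(t).
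$$
Put $\|g_j(t)\|=\max_{0\le m\le M}|\eta_m|$. All order estimates below are as $\rho\to\infty$ and are uniform in $t$.

By (R1) and (R2), $\delta_{ji}=\delta_j-\delta_i$ whenever $i\preceq j$. So these quantities add along a cell. With one user per cell, only the case $i=j$ of the next lemma occurs.

**Lemma 5.** *Each $S\in\mathcal L$ has a precoder $v^S(t)=O(1)$ with the following property. Suppose $i\preceq j$ and $S$ contains no user $k\prec i$. Put $\omega=\ell_i(S)+\delta_{ji}$. Then $\|g_j(t)\|=O(\rho^\omega)$. If $i\in S$, then $\|g_j(t)\|=\Theta(\rho^\omega)$.*

*Proof.* If $\beta=0$, we may shift deterministic terms between $\hat G$ and $\tilde G$, enlarging $\Delta$ if necessary. Choose $\hat G_{b,s(b)}=1$ for heads $b$, and all other estimates zero. Thus the determinant bound in (R4) may be assumed in every case.

Suppress $S$ and $t$ from the notation. For every user $j$ let
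$$
a_j=\max_{k\in S}\big(\ell_k-\delta_k+\alpha_{j,s(k)}\big).
$$
By (9) and the definitions of $\delta_j$ and $\delta_{bj}$, all users $b,j$ satisfy
$$
a_j\le\delta_j,\qquad a_b-\delta_{bj}\le a_j. \tag{12}
$$

*Construction.* For each head $b$ define a target gain $z_b$. If $S$ misses the cell of $b$, let $z_b=0$. Otherwise let $z_b=\rho^{\ell_k+\delta_{bk}}$, where $k$ is the first member of $S$ in that cell. The term indexed by $k$ in $a_b$ shows that $z_b\le\rho^{a_b}$.

Set $(v_{s(b)})_b=\hat H^{-1}z$, and switch off all other antennas. Write $v_{s(b)}=\rho^{a_b-\delta_b}u_b$. Then
$$
Bu=(\rho^{-a_b}z_b)_b,\qquad
B_{bb'}=\rho^{-a_b}\hat H_{bb'}\rho^{a_{b'}-\delta_{b'}}=\rho^{a_{b'}-\delta_{b'b}-a_b}\hat G_{b,s(b')},
$$
where the last equality uses (R1) and (R2). The entries of $B$ are bounded by (12), and $|\det B|\ge1/\Delta$. Cramer's rule gives $u=O(1)$.

By (12), it follows that $v=O(1)$. Also $\rho^{\alpha_{j,s(b)}}v_{s(b)}=\rho^{a_b-\delta_{bj}}u_b$, so
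$$
\rho^{\alpha_{jm}}v_m=O(\rho^{a_j})\quad\text{for all }j,m. \tag{13}
$$

*Verification.* Let $i,j$ be as in the statement. For each $k\in S$, condition (R2) applies to the pair $(k,i)$. Hence
$$
\alpha_{j,s(k)}\le\alpha_{i,s(k)}+\delta_{ji}=\delta_k-\delta_{ki}+\delta_{ji}.
$$
By (11) and (R3), this gives $a_j\le\omega+\beta_i\le\omega+\beta_j$. So (13) yields $\eta_m=O(\rho^\omega)$ for $m\ge1$.

Suppose $j$ is a head. Then $\eta_0=z_j$. If $i\in S$, then $z_j=\rho^\omega$, as required. If $i\notin S$ and $z_j\neq0$, the first member $k$ of $S$ in the cell has $i\prec k$. Then $\beta_i=0$, and (11) gives
$$
\ell_k+\delta_{jk}\le\ell_i+\delta_{ki}+\delta_{jk}=\omega .
$$
So $z_j\le\rho^\omega$.

Suppose $j$ is not a head. Then $\beta_j=0$, and (13) gives $\eta_0=O(\rho^\omega)$. If $i\in S$, let $b$ be the head of the cell. Then
$$
\rho^{\omega+\delta_{bj}}=z_b=\sum_m\rho^{\alpha_{bm}}\hat G_{bm}v_m\le M\Delta\,\rho^{\delta_{bj}}\|g_j\| ,
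$$
which gives the lower bound. ∎

For $\beta=0$ and one user per cell, the construction is explicit: $v^S_k=\rho^{\ell_k(S)-\alpha_{kk}}$ for $k\in S$, and $v^S_k=0$ otherwise. This is an SLS scheme as defined in [1].

### 5.3 Coding and decoding

*Proof of Theorem 1, part 2.* Discard the sets with $y_S=0$. Generate independent codebooks with i.i.d. $N(0,1)$ entries, and send
$$
X(t)=\kappa\sum_{S\in\mathcal L}v^S(t)X_S(t).
$$
Choose the constant $\kappa>0$ so that the expected total power is at most $1/2$.

User $j$ goes through the users $i\preceq j$ of its cell in increasing order. At stage $i$, it decodes and subtracts the remaining codewords $S\ni i$, from the largest set to the smallest. In particular, it decodes every $S\ni j$.

Consider the step at which it decodes $S$ in stage $i$, with the earlier codewords correctly removed. Every other remaining set $S'$ contains no user preceding $i$, and satisfies either $S'\subsetneq S$ or $i\notin S'$. Put $\omega=\ell_i(S)+\delta_{ji}$. By Lemma 5, (9) and (10), interference plus noise has power $O(\rho^{2(\omega-y_S)})$. The gain $g(t)$ of codeword $S$ has $\|g(t)\|=\Theta(\rho^\omega)$.

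For $0<\zeta<1/2$,
$$
\Pr\big(|g(t)|<\zeta\|g(t)\|\ \big|\ G(1),\dots,G(t-1)\big)\le4M\Delta f\zeta .
$$
Indeed, if $|\eta_m|\ge\|g(t)\|/(2M\Delta)$ for some $m\ge1$, this follows from the density bound for $\tilde G_{jm}(t)$. Otherwise $|\eta_0|=\|g(t)\|$, and $|g(t)|\ge\|g(t)\|/2$ always.

Take $\zeta=1/\log\rho$. By Azuma's inequality, with probability tending to 1 as $n\to\infty$, all but an $O(\zeta)$ fraction of times have $\mathrm{SINR}_t=\Omega(\zeta^2\rho^{2y_S})$. On this event,
$$
\frac1n\sum_t\tfrac12\log(1+\mathrm{SINR}_t)\ge y_S\log\rho-O(\log\log\rho).
$$

Given $G$, the information density for codeword $S$ in the random code ensemble is a sum of independent terms. They have means $\frac12\log(1+\mathrm{SINR}_t)$ and variances at most 1. Threshold decoding therefore has vanishing error probability at a rate $y_S\log\rho-O(\log\log\rho)$.

A union bound covers the finitely many decoding steps. By Markov's inequality, some sequence of codebooks meets the power constraint and has vanishing error probability. Dividing each codeword's rate among its users in the proportions $r_{S,k}/y_S$ achieves $d$. ∎

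The proof also covers complex channels whose errors have real and imaginary parts satisfying the density assumption. In Lemma 4, square each kernel $(1+|\cdot|)^{-1}$ and the factor $2L$. Rates are then normalized by $2\log\rho$.

## 6. Consequences

**Corollary 6 (sum-GDoF and complexity).** *Under (R1)–(R4), the sum-GDoF equals*
$$
\min\Big\{x\cdot D:\ x\text{ a circulation},\ \sum_{i\notin S,\ j\in S}x_{ij}\ge1\ \text{ for all }\varnothing\ne S\subseteq[K]\Big\}. \tag{14}
$$
*The region $\mathcal D$ is the projection of a polyhedron with $O(K^3)$ variables and constraints. For each $K$, one finite list of circulations defines $\mathcal P(D)$ for all $D$.*

*Proof.* Formula (14) is (3) with $w=(1,\dots,1)$. For the second claim, introduce a variable for each positive part in (d).

For the third, consider the pairs $(x,w)$ with $x$ a circulation and $0\le w_k\le\lambda_k(x)$. They form a polyhedral cone that does not depend on $D$. The circulations in a finite generating set of this cone suffice. ∎

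Program (14) is the Held–Karp relaxation [10] of the asymmetric travelling salesman problem with lengths $D$, in the version that allows repeated visits. For $\beta=0$, the tour $0\to k_K\to\dots\to k_1\to0$ gives the familiar chain bound
$$
\sum_kd_k\le\delta_{k_1}+\delta_{k_2k_1}+\dots+\delta_{k_Kk_{K-1}} .
$$
The additional three-user bound of [1], which has denominator 2, corresponds to a half-integral feasible point of (14).

**Corollary 7 (reciprocity).** *Suppose $M=K$, $\beta=0$, and (1) holds. Then $\alpha$ and its transpose have the same GDoF region.*

This was observed for $K=3$ in [1].

*Proof.* Condition (1) is invariant under transposition. With $\delta_0=0$, the transposed channel has arc lengths $D_{ji}+\delta_i-\delta_j$. The terms $\delta_i-\delta_j$ cancel on every circulation. Reversing a circulation preserves each $\lambda_k$, since the flow into a set equals the flow out of it. ∎

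**Corollary 8 (the best bound in terms of $\delta$).** *Let $\beta=0$ and let $\alpha$ be arbitrary. Every outer bound that is valid for all channels and depends only on the numbers $\delta_i,\delta_{ij}$ contains $\mathcal P(D)$. In particular, the finite list in Corollary 6 implies the whole infinite family of bounds in [1, Theorem 2].*

*Proof.* The definitions give $\delta_{kj}\le\delta_k\le\delta_j+\delta_{kj}$ and $\delta_{kj}\le\delta_{ki}+\delta_{ij}$. Define a $K\times K$ channel by $\alpha'_{jk}=\delta_k-\delta_{kj}\ge0$.

Then $\alpha'_{jk}\le\delta_j$, with equality at $k=j$. Also $\alpha'_{ik}-\alpha'_{jk}\le\delta_{ij}$, with equality at $k=i$. So $\alpha'$ has the same parameters $\delta_i,\delta_{ij}$ and satisfies (1). By Theorem 1 its GDoF region is $\mathcal P(D)$, which the bound must therefore contain. ∎

**Weighted inequalities are necessary from four users on.** The three-user region in [1] is described by bounds on subset sums $\sum_{k\in A}d_k$. This fails for $K=4$. Take $\beta=0$ and
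$$
\alpha=\begin{pmatrix}12&11&9&0\\9&13&7&0\\7&9&10&1\\0&0&0&1\end{pmatrix},
$$
which satisfies (1). The closed walks $0\to2\to1\to0$ and $0\to4\to3\to1\to2\to3\to0$ together form a circulation of length 32 with $\lambda=(2,2,2,1)$. Hence
$$
2(d_1+d_2+d_3)+d_4\le32 .
$$
The point $(6,6,4,\frac12)$ violates this inequality, but it satisfies every valid subset-sum bound.

To see this, note that the first three users form an example from [1], scaled by 10. Their individual maxima are $12,13,10$, their pairwise maxima are $14,13,14$, and their maximum sum is 16. User 4 alone achieves 1. This handles every proper subset. The total $33/2$ is achievable because (2) holds with
$$
\pi=(12,\tfrac{25}2,10,1),\quad y_{\{1\}}=y_{\{3\}}=y_{\{1,2\}}=\tfrac32,\quad y_{\{2\}}=\tfrac72,\quad y_{\{1,2,3\}}=\tfrac{15}2,\quad y_{\{4\}}=1 .
$$

**What remains open.** Some restriction on $\alpha$ is necessary for $\mathcal D=\mathcal P(D)$. For three users with direct strengths 1 and cross strengths 2, the value of (14) is 4, while [1] proves the bound $15/4$. We do not determine the region for arbitrary strengths outside the regime.
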